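\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Rproj}{\mathbf{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
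\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the effective Chen Ranks Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Aprodu, Farkas, Raicu and Suciu computes the Hilbert function of a Koszul module with strongly isotropic resonance in all degrees $q\ge n-3$, where $n$ is the number of variables. We give a short proof, which takes place on projective space and uses neither blow-ups nor Bott's theorem. In these degrees every Koszul module splits according to the connected components of its projective resonance, and we identify the summands by a one-parameter degeneration. The same argument treats separable resonance, and it works in characteristic $p\ge n-2$.
\end{abstract}

\maketitle

\section{Introduction}

The Chen ranks of a finitely generated group measure the lower central series of its maximal metabelian quotient. For a $1$-formal group they are values of the Hilbert function of a graded module over a polynomial ring, called a Koszul module \cite{PS1,PS2}. For arrangement groups, Suciu's \emph{Chen Ranks Conjecture} \cite{Su} expresses them in large degree through the dimensions of the components of a resonance variety. Aprodu, Farkas, Raicu and Suciu \cite{AFRS2} proved an effective form of this formula for Koszul modules, and it is one of the two ingredients in their later solution of Suciu's Conjecture \cite{AFRS3}. Our purpose is to give a short, self-contained proof of the effective formula.

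Throughout, $V$ is a complex vector space of dimension $n$, and $S\coloneqq\Sym(V)$. A subspace $K\subseteq\bw^2V$ determines a graded $S$-module $W(V,K)$, its \emph{Koszul module}, with components
\[
W_q(V,K)\coloneqq\mathrm{homology}\Bigl\{K\otimes\Sym^qV\xrightarrow{\ \delta_2\ }V\otimes\Sym^{q+1}V\xrightarrow{\ \delta_1\ }\Sym^{q+2}V\Bigr\}.
\]
Here $\delta_2(x\wedge y\otimes f)=y\otimes xf-x\otimes yf$ and $\delta_1(x\otimes f)=xf$. Writing $K^\perp\subseteq\bw^2V^\vee$ for the annihilator of $K$, the \emph{resonance variety} is the cone
\[
\RR(V,K)\coloneqq\bigl\{a\in V^\vee : 0\ne a\wedge b\in K^\perp\text{ for some }b\in V^\vee\bigr\}\cup\{0\}.
\]
Its projectivization is denoted by $\Rproj(V,K)$. It lies in the space $\PP\coloneqq\PP(V^\vee)$ of lines in $V^\vee$.

\subsection{Chen ranks of Koszul modules}
Consider a subspace $\ol V^\vee\subseteq V^\vee$, dual to a quotient $V\twoheadrightarrow\ol V$, and let $\ol K$ be the image of $K$ in $\bw^2\ol V$. In the terminology of \cite{AFRS1}, the subspace is \emph{isotropic} if $\bw^2\ol V^\vee\subseteq K^\perp$, that is, if $\ol K=0$. It is \emph{separable} if
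\begin{equation}\label{eq:sep}
\bigl(\ol V^\vee\wedge V^\vee\bigr)\cap K^\perp\subseteq\bw^2\ol V^\vee,
\end{equation}
and \emph{strongly isotropic} if it has both properties. These adjectives are applied to $\RR(V,K)$ when all its irreducible components are linear subspaces with the property in question.

\begin{theorem}[{\cite[Theorem 1.1]{AFRS2}}]\label{thm:main}
Suppose $\RR(V,K)$ is strongly isotropic, with irreducible components $\ol V_1^\vee,\dots,\ol V_k^\vee$. Then
\[
\dim W_q(V,K)=\sum_{t=1}^k\dim W_q(\ol V_t,0)\quad\text{for all }q\ge n-3.
\]
\end{theorem}

Isotropy plays no role in our argument, so we prove the following more general statement.

\begin{theorem}\label{thm:sep}
Suppose $\RR(V,K)$ is separable, with irreducible components $\ol V_1^\vee,\dots,\ol V_k^\vee$, and let $\ol K_t$ be the image of $K$ in $\bw^2\ol V_t$. Then the natural map
\[
W_q(V,K)\longrightarrow\bigoplus_{t=1}^kW_q(\ol V_t,\ol K_t)
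\]
is an isomorphism for all $q\ge n-3$.
\end{theorem}

The case $\RR(V,K)=\{0\}$ is the vanishing theorem of Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW1,AFPRW2}, who also showed that the bound $n-3$ cannot be lowered. For $q\gg0$, the dimension formula implied by Theorem \ref{thm:sep} is \cite[Theorem 1.2]{AFRS1}, which extends work of Cohen and Schenck \cite{CS}. To our knowledge the effective range is new for non-isotropic resonance. Our proof also works in characteristic $p\ge n-2$ (Remark \ref{rem:charp}), whereas the survey \cite[\S3]{Fa} records Theorem \ref{thm:main} as known only in characteristic zero.

\subsection{Chen ranks of groups}
For a finitely generated group $G$, take $V=H_1(G,\C)$ and let $K^\perp$ be the kernel of the cup product $\bw^2H^1(G,\C)\to H^2(G,\C)$. If $G$ is $1$-formal, its Chen ranks satisfy $\theta_q(G)=\dim W_{q-2}(V,K)$ for $q\ge2$, see \cite{PS1} and \cite[\S1.2]{AFRS1}. Theorem \ref{thm:sep} therefore has the following consequence.

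\begin{corollary}
If $G$ is a finitely generated $1$-formal group with separable resonance, then
$\theta_q(G)=\sum_{t=1}^k\dim W_{q-2}(\ol V_t,\ol K_t)$ for all $q\ge\max\{2,\,b_1(G)-1\}$.
\end{corollary}

\subsection{Outline of the proof}
The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite[\S\S3--7]{AFRS2}. It shows that the base locus of $|K|$ on the Grassmannian of planes in $V^\vee$ is reduced, and blows it up. It then controls the cohomology of a Koszul complex on the blow-up by means of Bott's theorem and several nested spectral sequences. We replace this by two steps.

\emph{Splitting.} For every $K$ and every $q\ge n-3$, the space $W_q(V,K)$ is the hypercohomology group $\HH^0$ of a complex on $\PP$ which is exact off $\Rproj(V,K)$. Hence it is a direct sum, with one summand for each connected component of $\Rproj(V,K)$.

\emph{Degeneration.} The summand belonging to a separable component $\ol V^\vee$ surjects onto $W_q(\ol V,\ol K)$, so only an upper bound for its dimension is needed. Write $V=\ol V\oplus U$ and rescale $U$. Then $K$ degenerates to $\ol K\oplus(\ol V\wedge U)$, for which the bound follows at once from the Koszul relations. Semicontinuity carries the bound back to $K$.

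The complex in the first step is the Buchsbaum--Rim complex of $K\otimes\OO_\PP\to\Omega_\PP(2)$. Its use is borrowed from the case of vanishing resonance, where it is exact: see Raicu \cite{Ra}, Raicu--VandeBogert \cite[\S7]{RV} and, for bigraded Koszul modules, Raicu--Sam \cite{RS}. The computation in Proposition \ref{prop:hyper} is essentially theirs. A non-exact complex, on the Grassmannian, is used in \cite[\S3.2]{AFRS2} when the base locus is finite. The normal form \eqref{eq:h} for a separable subspace goes back to \cite[\S3]{AFRS1}, and the rescaling is a linear version of the classical deformation to the normal cone. What we add is the decomposition by supports and its use in a family, which make it unnecessary to compute the homology of the complex along the resonance.

No theorem about Koszul modules is assumed below, not even the case $\RR(V,K)=\{0\}$. Apart from general sheaf cohomology, we use only the Koszul and Buchsbaum--Rim complexes and the cohomology of line bundles on $\PP$.

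\section{Koszul modules and their resonance varieties}\label{sec:defs}

All the spaces in Theorem \ref{thm:sep} vanish if $n\le1$ or $q<0$. From now on we assume $n\ge2$ and \emph{fix an integer $q\ge\max\{0,n-3\}$}. This section recalls two standard descriptions of Koszul modules, cf.\ \cite{PS2} and \cite[\S2]{AFRS1}.

\subsection{Generators and relations}
Since the Koszul complex of $V$ is exact, $W(V,K)$ is generated over $S$ by the degree zero classes $[\kappa]\in\bw^2V/K$, subject only to the relations
\begin{equation}\label{eq:rel}
x\,[y\wedge z]+y\,[z\wedge x]+z\,[x\wedge y]=0\qquad(x,y,z\in V).
\end{equation}
Thus a linear map $V\to V'$ carrying $K$ into $K'\subseteq\bw^2V'$ induces a map $W(V,K)\to W(V',K')$, which is surjective if $V\to V'$ is.

\subsection{The resonance as a degeneracy locus}
For $a\in V^\vee$, let $\iota_a\colon\bw^2V\to V$ be the contraction $\iota_a(x\wedge y)=a(x)y-a(y)x$. The value of $a\wedge b$ on $\kappa\in\bw^2V$ is then $b(\iota_a\kappa)$. Put $\Omega\coloneqq\Omega^1_\PP$. The Euler sequence
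\[
0\longrightarrow\Omega(1)\longrightarrow V\otimes\OO_\PP\longrightarrow\OO_\PP(1)\longrightarrow0
\]
identifies $H^0(\PP,\Omega(q+2))$ with $\ker(\delta_1)=W_q(V,0)$. The differential $\delta_2$ induces a morphism $\bw^2V\otimes\OO_\PP\to\Omega(2)$, whose fibre at $[a]$ is $\iota_a\colon\bw^2V\to\ker(a)$.

It is convenient to replace the inclusion of $K$ by an arbitrary linear map $\varphi\colon L\to\bw^2V$, with $L$ finite-dimensional. We set $W_q(\varphi)\coloneqq W_q(V,\im\varphi)$ and $\Rproj(\varphi)\coloneqq\Rproj(V,\im\varphi)$. The map $\varphi$ gives a morphism
\[
\alpha_\varphi\colon L\otimes\OO_\PP\longrightarrow\Omega(2),
\]
and by definition
\begin{equation}\label{eq:coker}
W_q(\varphi)=\coker\bigl\{L\otimes H^0(\PP,\OO_\PP(q))\longrightarrow H^0(\PP,\Omega(q+2))\bigr\}.
\end{equation}
The morphism $\alpha_\varphi$ fails to be surjective at $[a]$ exactly when some $b\in V^\vee\setminus\C a$ vanishes on $\iota_a(\im\varphi)$. So $\Rproj(\varphi)$ is the locus where $\alpha_\varphi$ is not surjective. We regard it only as a closed subset of $\PP$.

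\section{Cohomological tools and the splitting of Koszul modules}\label{sec:tools}

\subsection{The Buchsbaum--Rim complex}
We use the following classical construction, see \cite[\S A2.6]{Ei} or \cite[\S B.2]{La}. Let $\alpha\colon\EE\to\FF$ be a morphism of vector bundles on a variety, with $\FF$ of rank $r\ge1$. Then $\alpha$ is the last differential of a bounded complex which has $\FF$ in degree $0$, $\EE$ in degree $-1$, and
\[
\bw^{r+i-1}\EE\otimes(\Sym^{i-2}\FF)^\vee\otimes\det\FF^\vee
\]
in degree $-i$ for $i\ge2$. This complex is exact on the open set where $\alpha$ is surjective. It is functorial in $\EE$, and its formation is compatible with pull-backs and with isomorphisms of $\FF$.

Let $T=\Spec A$ be an affine variety and let $\varphi=(\varphi_c)_{c\in T}$ be an algebraic family of linear maps $L\to\bw^2V$. The morphisms $\alpha_{\varphi_c}$ form a single morphism of vector bundles on $\PP\times T$. We denote by $\BB(\varphi)$ its Buchsbaum--Rim complex, twisted by $\OO_\PP(q)$. The restriction of $\BB(\varphi)$ to $\PP\times\{c\}$ is $\BB(\varphi_c)$.

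\begin{proposition}\label{prop:hyper}
The natural map $H^0(\PP\times T,\BB^0(\varphi))\to\HH^0(\PP\times T,\BB(\varphi))$ induces an isomorphism
\[
\coker\bigl\{L\otimes\Sym^qV\otimes A\longrightarrow W_q(V,0)\otimes A\bigr\}\cong\HH^0(\PP\times T,\BB(\varphi)).
\]
In particular, $\HH^0(\PP\times T,\BB(\varphi))$ is a finitely generated $A$-module, and restriction to $\PP\times\{c\}$ identifies its fibre at $c\in T$ with $\HH^0(\PP,\BB(\varphi_c))=W_q(\varphi_c)$.
\end{proposition}

\begin{proof}
Put $\QQ\coloneqq\Omega(1)^\vee$. The bundle $\Omega(2)$ has rank $n-1$ and determinant $\OO_\PP(n-2)$. Hence the terms of $\BB(\varphi)$ are the pull-backs of $\BB^0=\Omega(q+2)$, of $\BB^{-1}=L\otimes\OO_\PP(q)$ and, for $i\ge2$, of
\[
\BB^{-i}=\bw^{n+i-2}L\otimes(\Sym^{i-2}\QQ)(d),\qquad\text{where }d=q-n+4-i\ge1-i.
\]
The dual of the Euler sequence gives an exact sequence
\[
0\longrightarrow\Sym^{i-3}V^\vee\otimes\OO_\PP(d-1)\longrightarrow\Sym^{i-2}V^\vee\otimes\OO_\PP(d)\longrightarrow(\Sym^{i-2}\QQ)(d)\longrightarrow0,
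\]
with $\Sym^{-1}=0$. Since $H^j(\PP,\OO_\PP(e))=0$ whenever $j\ge1$ and $e\ge-j$, we obtain
\begin{equation}\label{eq:van}
H^j(\PP,\BB^{-i})=0\quad\text{for }i\ge2\text{ and }j\ge i-1.
\end{equation}
Moreover $H^1(\PP,\BB^{-1})=0$. Now consider the spectral sequence
\[
E_1^{-i,j}=H^j(\PP,\BB^{-i})\otimes A\ \Longrightarrow\ \HH^{j-i}(\PP\times T,\BB(\varphi)).
\]
We have $E_1^{-i,i}=0$ for $i\ge1$, so $\HH^0=E_\infty^{0,0}$. We also have $E_1^{-i,i-1}=0$ for $i\ge2$, so $E_\infty^{0,0}=\coker\{E_1^{-1,0}\to E_1^{0,0}\}$. This is the first assertion. The second follows from \eqref{eq:coker}, because cokernels commute with base change.
\end{proof}

\subsection{Decomposition by supports}
Let $\BB$ be a bounded complex of coherent sheaves on a variety $X$. For a closed subset $Z\subseteq X$, the classes \emph{supported on} $Z$ are the elements of
\[
\HH^0(X,\BB)_Z\coloneqq\ker\bigl\{\HH^0(X,\BB)\longrightarrow\HH^0(X\setminus Z,\BB)\bigr\}.
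\]
Morphisms of complexes preserve supports. Likewise, restriction to a closed subvariety $X'$ takes classes supported on $Z$ to classes supported on $Z\cap X'$.

\begin{lemma}\label{lem:split}
If $\BB$ is exact outside the union of pairwise disjoint closed subsets $Z_1,\dots,Z_k$, then
$\HH^0(X,\BB)=\bigoplus_{t=1}^k\HH^0(X,\BB)_{Z_t}$.
\end{lemma}

\begin{proof}
Let $Z$ be the union. Cohomology with supports (cf.\ \cite[Exercise III.2.3]{Ha}) fits into an exact sequence
\[
\HH^{-1}(X\setminus Z,\BB)\longrightarrow\HH^0_Z(X,\BB)\longrightarrow\HH^0(X,\BB)\longrightarrow\HH^0(X\setminus Z,\BB).
\]
The outer terms vanish, so the middle map is an isomorphism. As the $Z_t$ are disjoint, the functor $\Gamma_Z$ of sections with support in $Z$ equals $\bigoplus_t\Gamma_{Z_t}$, and so $\HH^0_Z=\bigoplus_t\HH^0_{Z_t}$. The same exact sequence for $Z_t$ shows that the image of $\HH^0_{Z_t}(X,\BB)$ is $\HH^0(X,\BB)_{Z_t}$.
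\end{proof}

Now let $\varphi\colon L\to\bw^2V$ be a single linear map. By Proposition \ref{prop:hyper}, every closed set $Z\subseteq\PP$ defines a subspace $W_q(\varphi)_Z\coloneqq\HH^0(\PP,\BB(\varphi))_Z$ of $W_q(\varphi)$. We write $W_q(V,K)_Z$ when $\varphi$ is the inclusion of $K$. Since $\BB(\varphi)$ is exact off $\Rproj(\varphi)$, Lemma \ref{lem:split} gives, for disjoint closed sets $Z_t$,
\begin{equation}\label{eq:split}
W_q(\varphi)=\bigoplus_{t=1}^kW_q(\varphi)_{Z_t}\qquad\text{whenever }\Rproj(\varphi)\subseteq Z_1\sqcup\dots\sqcup Z_k.
\end{equation}

\begin{lemma}\label{lem:restrict}
Let $\pi\colon V\twoheadrightarrow\ol V$ be a quotient, and let $\ol K$ be the image of $\im\varphi$ in $\bw^2\ol V$. If a closed set $Z\subseteq\PP$ is disjoint from $\PP(\ol V^\vee)$, then the surjection $W_q(\varphi)\twoheadrightarrow W_q(\ol V,\ol K)$ vanishes on $W_q(\varphi)_Z$.
\end{lemma}

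\begin{proof}
Let $\psi\colon L\oplus\ker(\bw^2\pi)\to\bw^2V$ be the sum of $\varphi$ and the inclusion. The surjection factors through $W_q(\varphi)\to W_q(\psi)$. This map comes from a morphism $\BB(\varphi)\to\BB(\psi)$, so it suffices to show that $W_q(\psi)_Z=0$. We have $(\im\psi)^\perp\subseteq\bw^2\ol V^\vee$, hence $\Rproj(\psi)\subseteq\PP(\ol V^\vee)$. Every class in $W_q(\psi)$ is therefore supported on $\PP(\ol V^\vee)$. Applying \eqref{eq:split} to $\psi$ and $\PP(\ol V^\vee)\sqcup Z$, we get $W_q(\psi)_Z=0$.
\end{proof}

\section{Degeneration along a separable subspace}\label{sec:deg}

We fix $K\subseteq\bw^2V$ and a separable subspace $\ol V^\vee\subseteq V^\vee$, and set $Z\coloneqq\PP(\ol V^\vee)$. Let $U$ be the kernel of $V\twoheadrightarrow\ol V$ and choose a splitting $V=\ol V\oplus U$. Every $\kappa\in\bw^2V$ then decomposes as
\[
\kappa=\kappa_0+\kappa_1+\kappa_2\ \in\ \bw^2\ol V\oplus(\ol V\wedge U)\oplus\bw^2U.
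\]
Taking annihilators in \eqref{eq:sep} gives $V\wedge U\subseteq K+\bw^2U$. So there is a bilinear map $h\colon\ol V\times U\to\bw^2U$ such that
\begin{equation}\label{eq:h}
v\wedge u+h(v,u)\in K'\coloneqq K\cap(V\wedge U)\qquad\text{for all }v\in\ol V,\ u\in U.
\end{equation}

\subsection{The family}
Choose a complement $K''$ of $K'$ in $K$. (In the isotropic case $K'=K$ and $K''=0$.) For $c\in\Aff^1$, define $\varphi_c\colon K\to\bw^2V$ by
\[
\varphi_c(\kappa)\coloneqq
\begin{cases}
\kappa_1+c\,\kappa_2&\text{for }\kappa\in K',\\
\kappa_0+c\,\kappa_1+c^2\kappa_2&\text{for }\kappa\in K''.
\end{cases}
\]
Then $\varphi_1$ is the inclusion of $K$, while $\im\varphi_0=\ol K\oplus(\ol V\wedge U)$ by \eqref{eq:h}.

For $c\ne0$, let $g_c\in\GL(V)$ act as the identity on $\ol V$ and as multiplication by $c$ on $U$. Then
$\varphi_c=\bw^2g_c\circ\varphi_1\circ(c^{-1}\mathrm{id}_{K'}\oplus\mathrm{id}_{K''})$.
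The morphism $\bw^2V\otimes\OO_\PP\to\Omega(2)$ is $\GL(V)$-equivariant, so the automorphism of $\PP$ defined by $g_c$ identifies $\BB(\varphi_c)$ with $\BB(\varphi_1)$. This automorphism preserves $Z$. Therefore
\begin{equation}\label{eq:const}
W_q(\varphi_c)_Z\cong W_q(V,K)_Z\qquad\text{for all }c\ne0.
\end{equation}

Let $\Sigma\coloneqq\{([a],c):[a]\in\Rproj(\varphi_c)\}$, a closed subset of $\PP\times\Aff^1$. We check that the rest of the resonance stays away from $Z$ throughout the family.

\begin{lemma}\label{lem:closed}
The set $Y\coloneqq\Sigma\setminus(Z\times\Aff^1)$ is closed in $\PP\times\Aff^1$.
\end{lemma}

\begin{proof}
For $w\in\ol V$, let $N_w\subseteq\PP\times\Aff^1$ be the open set of pairs $([a],c)$ such that $a(w)\ne0$ and the endomorphism
\[
\mu\colon U\longrightarrow U,\qquad\mu(u)=a(w)\,u+c\,\iota_ah(w,u),
\]
is invertible. If $[a]\in Z$, then $a|_U=0$ and $\mu$ is multiplication by $a(w)$. Thus the sets $N_w$ cover $Z\times\Aff^1$, and it is enough to show that $\Sigma\cap N_w\subseteq Z\times\Aff^1$.

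Let $([a],c)\in\Sigma\cap N_w$, and choose $b$ with $0\ne a\wedge b\in(\im\varphi_c)^\perp$. After subtracting a multiple of $a$ from $b$, we may assume $b(w)=0$. By \eqref{eq:h}, the image of $\varphi_c$ contains $v\wedge u+c\,h(v,u)$, so
\begin{equation}\label{eq:pair}
a(v)\,b(u)-a(u)\,b(v)+c\,b\bigl(\iota_ah(v,u)\bigr)=0\qquad\text{for all }v\in\ol V,\ u\in U.
\end{equation}
For $v=w$ this says $b(\mu(u))=0$, and hence $b|_U=0$. Now \eqref{eq:pair} reduces to $a(u)\,b(v)=0$ for all $u$ and $v$. Since $b\ne0$, we conclude that $a|_U=0$, that is, $[a]\in Z$.
\end{proof}

\subsection{The special fibre}

\begin{lemma}\label{lem:special}
We have $\dim W_q(\varphi_0)_Z\le\dim W_q(\ol V,\ol K)$.
\end{lemma}

\begin{proof}
The classes of $\ol V\wedge U$ vanish in $W(V,\im\varphi_0)$. So \eqref{eq:rel} gives $u\,[v\wedge v']=0$ and $v\,[u\wedge u']=0$ for all $v,v'\in\ol V$ and $u,u'\in U$. It follows that $W_q(\varphi_0)$ is spanned by the images of $W_q(\ol V,\ol K)$ and $W_q(U,0)$.

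On the other hand, the projection $V\to U$ along $\ol V$ sends $\im\varphi_0$ to zero, and $\PP(U^\vee)$ is disjoint from $Z$. By Lemma \ref{lem:restrict}, the surjection $W_q(\varphi_0)\twoheadrightarrow W_q(U,0)$ vanishes on $W_q(\varphi_0)_Z$. Hence
\[
\dim W_q(\varphi_0)_Z\le\dim W_q(\varphi_0)-\dim W_q(U,0)\le\dim W_q(\ol V,\ol K).\qedhere
\]
\end{proof}

\section{Proof of the main Theorem}\label{sec:proof}

We first treat one separable subspace, with no assumption on the rest of the resonance.

\begin{proposition}\label{prop:local}
Let $\ol V^\vee\subseteq V^\vee$ be separable and put $Z=\PP(\ol V^\vee)$. Then $\Rproj(V,K)\setminus Z$ is closed, and the natural map $W_q(V,K)_Z\to W_q(\ol V,\ol K)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $\varphi=(\varphi_c)_{c\in\Aff^1}$ be the family of Section \ref{sec:deg}. By Lemma \ref{lem:closed}, each set $Y_c\coloneqq\Rproj(\varphi_c)\setminus Z$ is closed. For $c=1$ this is the first assertion. By \eqref{eq:split},
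\begin{equation}\label{eq:two}
W_q(\varphi_c)=W_q(\varphi_c)_Z\oplus W_q(\varphi_c)_{Y_c}.
\end{equation}
For $c=1$, the surjection $W_q(V,K)\twoheadrightarrow W_q(\ol V,\ol K)$ vanishes on the second summand by Lemma \ref{lem:restrict}. So the map in the statement is surjective, and it remains to bound the dimension of its source.

The complex $\BB(\varphi)$ is exact outside the disjoint closed sets $Z\times\Aff^1$ and $Y$. Lemma \ref{lem:split} therefore splits $M\coloneqq\HH^0(\PP\times\Aff^1,\BB(\varphi))$ as
\[
M=M_{Z\times\Aff^1}\oplus M_Y.
\]
By Proposition \ref{prop:hyper}, these are finitely generated modules over the coordinate ring of $\Aff^1$, and restriction to $\PP\times\{c\}$ maps the fibre of $M$ at $c$ isomorphically onto $W_q(\varphi_c)$. Restriction preserves supports, so this isomorphism takes each summand into, and hence onto, the corresponding summand of \eqref{eq:two}. Thus the fibre of $M_{Z\times\Aff^1}$ at $c$ is $W_q(\varphi_c)_Z$.

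The fibre dimension of a finitely generated module is upper semicontinuous. For general $c$, we obtain from \eqref{eq:const} and Lemma \ref{lem:special} that
\[
\dim W_q(V,K)_Z=\dim W_q(\varphi_c)_Z\le\dim W_q(\varphi_0)_Z\le\dim W_q(\ol V,\ol K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sep} and \ref{thm:main}]
Put $Z_t\coloneqq\PP(\ol V_t^\vee)$. By Proposition \ref{prop:local}, each $Z_t$ is open and closed in $\Rproj(V,K)$, so these irreducible components are pairwise disjoint. By \eqref{eq:split},
\[
W_q(V,K)=\bigoplus_{t=1}^kW_q(V,K)_{Z_t}.
\]
(If $\RR(V,K)=\{0\}$, the right-hand side is zero.) The map $W_q(V,K)\to W_q(\ol V_t,\ol K_t)$ is an isomorphism on the $t$-th summand by Proposition \ref{prop:local}, and it vanishes on the other summands by Lemma \ref{lem:restrict}. This proves Theorem \ref{thm:sep}. If the resonance is strongly isotropic, then $\ol K_t=0$ for all $t$, and Theorem \ref{thm:main} follows.
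\end{proof}

\begin{remark}\label{rem:charp}
Both theorems hold over any algebraically closed field of characteristic $p\ge n-2$. The characteristic entered only in the proof of \eqref{eq:van}, where we identified $(\Sym^{i-2}\QQ^\vee)^\vee$ with $\Sym^{i-2}\QQ$. This identification is valid when $i-2<p$, hence for $i\le n-1$. As $\dim\PP=n-1$, the only other case of \eqref{eq:van} to check is $i=n$, $j=n-1$. Since $\QQ^\vee=\Omega(1)$ is a subbundle of a trivial bundle, so is $\Sym^{n-2}\QQ^\vee$. Hence $\BB^{-n}$ is a quotient of a direct sum of copies of $\OO_\PP(d)$ with $d\ge1-n$. The functor $H^{n-1}(\PP,-)$ is right exact, so $H^{n-1}(\PP,\BB^{-n})=0$.
\end{remark}

\end{document}
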